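# Learning Social Welfare Functions: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Why can a planner's welfare function be learned from few decisions? Pardeshi, Shapira, Procaccia and Singh showed that weighted power means have polynomial sample complexity, given either welfare values or pairwise comparisons, with or without noise. We give a short proof of all their sample complexity bounds. Any labeling of a set of comparisons is realized at a vertex of a polyhedron, and Cramer's rule writes that vertex in terms of the exponent alone. Rolle's theorem then counts the labelings. The resulting bounds are slightly sharper than the original ones.

## 1 Introduction

Suppose that a planner must choose between policies that give two citizens the utilities $(1,9)$ and $(4,4)$. The arithmetic mean favors the first policy and the geometric mean favors the second. The choice thus reveals something about how the planner trades efficiency against equality.

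Pardeshi et al. [2024] model such a planner by a *weighted power mean* of $d$ utilities, with a weight vector $\mathbf w$ and an exponent $p$. Their main result is that empirical risk minimization (ERM) learns this family in each of the four tasks of Table 1. The difficulty lies in comparisons with unknown weights. At a fixed exponent a comparison is a halfspace in $\mathbf w$, but all these halfspaces move as $p$ ranges over the real line.

**Table 1.** With probability at least $1-\delta$, ERM on $n$ samples has excess risk at most $B\,\Gamma(N)$, where $\Gamma$ is defined in (1). Utilities lie in $[u_{\min},u_{\max}]$, $\rho$ is the probability of a flipped label, and $\tau_{\max}$ bounds the logistic temperature.

| Welfare information | Loss | $B$ | $N$, known weights | $N$, unknown weights |
|---|---|---|---|---|
| Values | Squared | $(u_{\max}-u_{\min})^2$ | $n+1$ | $(4d(n+1))^{d+1}$ |
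| Comparisons | 0–1 | $1$ | $2dn$ | $(4d(n+1))^{d+1}$ |
| Comparisons, i.i.d. noise | 0–1 | $1/(1-2\rho)$ | $2dn$ | $(4d(n+1))^{d+1}$ |
| Comparisons, logistic noise | Logistic | $\tau_{\max}\log(u_{\max}/u_{\min})$ | $2n+2$ | $(4d(n+1))^{d+1}$ |

**Our contributions.** We derive the whole table from one count: power means label $n$ pairs in at most $2dn(4n+2d)^d$ ways. The proof takes half a page (Appendix A.1). It treats one labeling at a time and replaces its weights by a vertex, which is an explicit function of $p$. Only a one-dimensional problem remains. Each row of the table then follows in a few lines from a textbook generalization bound.

We recover Theorems 3.2, 4.2, 4.3 and 5.1 of Pardeshi et al. with their constants, and improve the complexity term for unknown weights from $d\log d\log n$ to $d\log(dn)$. One correction is necessary. Three of those theorems omit the factor $B$ from the term involving $\delta$. We obtain them as printed when $\delta\ge n^{-8}$ or $B\le1$, and with that factor restored otherwise. Without it they are false in general (Appendix B).

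**Related work.** The closest work is that of Pardeshi et al. [2024], whose proof is the only earlier one we know. We keep their observations that comparisons are linear in $\mathbf w$, that the relevant determinants are exponential sums in $p$, and that a threshold is a comparison with a constant vector. Our count for known weights is essentially theirs.

For unknown weights, they follow the entire hyperplane arrangement as $p$ moves. A max–min continuity argument shows that a new labeling can appear only when a determinant vanishes, and a bound for halfspaces is applied between these events. This requires determinants that are not identically zero, which fails, for example, if one individual is indifferent in every pair. They handle real-valued losses through pseudo-dimension and covering numbers, and i.i.d. noise through a theorem of Natarajan et al. [2013]. Our proof needs none of these steps and no genericity assumption.

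Balcan et al. [2017] count roots in the exponent of a power mean to analyze clustering algorithms. Balcan et al. [2022] and Sakaue and Oki [2024] combine vertices with Cramer's rule to bound pseudo-dimensions arising from parameterized linear programs. We apply that device to the set of weights consistent with a labeling, in the spirit of sample compression [Littlestone and Warmuth, 1986].

Integrating over level sets, as we do for real-valued losses, is a standard method for VC-major classes; see Baraud [2016].

## 2 Problem Setup

An action is a utility vector $\mathbf u\in[u_{\min},u_{\max}]^d$, where $0<u_{\min}<u_{\max}$. The weights $\mathbf w$ are nonnegative and sum to one. With known weights the learner chooses $p\in\mathbb R$, and with unknown weights it chooses $(\mathbf w,p)$. In the latter case we assume $d\ge2$, since a single weight is always known.

The learner receives $n\ge1$ independent samples from an arbitrary distribution. We write $R$ for the risk, $\hat f$ for an empirical risk minimizer, and $\mathcal E=R(\hat f)-\inf_f R(f)$ for its excess risk. If the empirical minimum is not attained, an $\eta$-approximate minimizer satisfies the same bounds up to an additive $\eta$. Logarithms are natural unless marked otherwise. For $\delta\in(0,1)$, put

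$$\Gamma(N)=2\sqrt{\frac{2\log N}{n}}+\sqrt{\frac{2\log(1/\delta)}{n}},\qquad N_*=(4d(n+1))^{d+1}.\tag{1}$$

**Power Mean.** For $\mathbf u\in(0,\infty)^d$, let

$$M(\mathbf u;\mathbf w,p)=\Big(\sum_{j=1}^d w_ju_j^p\Big)^{1/p}\quad(p\ne0),\qquad M(\mathbf u;\mathbf w,0)=\prod_{j=1}^d u_j^{w_j}.$$

This mean lies between the smallest and largest entries of $\mathbf u$, is homogeneous of degree one in $\mathbf u$, and is continuous and nondecreasing in $p$ [Hardy et al., 1952, Chapter II]. We often suppress $\mathbf w$ and $p$.

Set $C(\mathbf u,\mathbf v)=1$ if $M(\mathbf u)\ge M(\mathbf v)$, and $C(\mathbf u,\mathbf v)=-1$ otherwise. The opposite rule for ties is covered by exchanging $\mathbf u$ and $\mathbf v$ and negating the label. A *labeling* of $n$ pairs is a vector $(C(\mathbf u_i,\mathbf v_i))_{i\le n}$ produced by some parameter.

**Lemma 2.1.** *Fix $n$ pairs $(\mathbf u_i,\mathbf v_i)$ of vectors in $(0,\infty)^d$.*

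*(a) For known weights, there are at most $(2d-1)n+1$ labelings.*

*(b) For unknown weights, there are at most $2dn(4n+2d)^d$ labelings.*

*(c) For known weights and constant vectors $\mathbf v_i$, there are at most $n+1$ labelings.*

Appendix A.1 contains the complete proof. The idea for (b) is as follows.

*Proof sketch.* After rescaling, the weights realizing a labeling at a given $p$ form a polyhedron. A vertex of it is specified by $d$ equations from a list of $2n+d$. Once these equations are chosen, Cramer's rule expresses the labels, up to a common sign, as signs of exponential sums in $p$. Such sums have few zeros. ∎

To pass from counting to learning, we use the Rademacher complexity $\mathfrak R(A)=\frac1n\mathbb E\sup_{\mathbf a\in A}\langle\boldsymbol\epsilon,\mathbf a\rangle$ of a set $A\subseteq\mathbb R^n$, where $\boldsymbol\epsilon$ is uniform on $\{\pm1\}^n$. The next lemma is standard; Appendix A.2 checks its constants.

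**Lemma 2.2.** *Suppose that the loss is $L$-Lipschitz in the prediction and takes values in an interval of length $B$. Suppose also that, on every sample, the set of prediction vectors has Rademacher complexity at most $(B/L)\sqrt{2\log N/n}$. Then $\mathcal E\le B\,\Gamma(N)$ with probability at least $1-\delta$.*

## 3 Cardinal Welfare Values

In the first task a sample is $(\mathbf u,y)$ with $y\in[u_{\min},u_{\max}]$, and the loss is $(M(\mathbf u)-y)^2$. Since $M(t\mathbf 1)=t$, a welfare value can be recovered from comparisons with constant vectors:

$$M(\mathbf u)=\frac{u_{\min}+u_{\max}}2+\frac12\int_{u_{\min}}^{u_{\max}}C(\mathbf u,t\mathbf 1)\,dt.\tag{2}$$

Applying Lemma 2.1 at each level $t$ gives our first bound.

**Theorem 3.1.** *Let $r=u_{\max}-u_{\min}$. For the squared loss, with probability at least $1-\delta$:*

*(a) for known weights, $\mathcal E\le r^2\,\Gamma(n+1)$;*

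*(b) for unknown weights, $\mathcal E\le r^2\,\Gamma(N_*)$.*

The proof is in Appendix A.3. At fixed accuracy and confidence, the required sample size is independent of $d$ in case (a), and is $O(d\log d)$ in case (b).

## 4 Pairwise Comparisons of Actions

A sample is now $((\mathbf u,\mathbf v),y)$ with $y\in\{\pm1\}$, and the 0–1 loss is $(1-yC(\mathbf u,\mathbf v))/2$. Let $\mathcal C_{\mathbf w,d}$ and $\mathcal C_d$ be the classes of comparison functions with known and unknown weights. We first record the VC bounds of Pardeshi et al. [2024, Lemma 4.1], although our theorems do not need them.

**Lemma 4.1.**

*(a) $\mathrm{VC}(\mathcal C_{\mathbf w,d})<2(\log_2d+1)$.*

*(b) $\mathrm{VC}(\mathcal C_d)<8(d\log_2d+1)$.*

*(c) $\mathrm{VC}(\mathcal C_d)\ge d-1$. If $d\ge3$ and all weights are positive, then $\mathrm{VC}(\mathcal C_{\mathbf w,d})\ge\lfloor\log_2d\rfloor+1$.*

See Appendix A.4 for the proof. The original statement of (c) interchanges the two classes and omits the rounding and hypotheses. Some hypothesis is needed, as $\mathbf w=(1,0,\dots,0)$ shows.

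**Theorem 4.2.** *For the 0–1 loss, with probability at least $1-\delta$:*

*(a) for known weights, $\mathcal E\le\Gamma(2dn)$;*

*(b) for unknown weights, $\mathcal E\le\Gamma(N_*)$.*

The sample sizes are therefore $O(\log d)$ and $O(d\log d)$, whatever the range of the utilities.

### 4.1 Bounds Under I.I.D. Noise

Suppose that each training label is flipped independently with probability $\rho<1/2$, while risk is measured on clean labels. Pardeshi et al. minimize the unbiased loss of Natarajan et al. [2013],

$$\tilde\ell(t,y)=\frac{(1-\rho)\ell(t,y)-\rho\,\ell(t,-y)}{1-2\rho},$$

where $\ell$ is the 0–1 loss. Since $\ell(t,-y)=1-\ell(t,y)$, we have $\tilde\ell=(\ell-\rho)/(1-2\rho)$. Their learner is thus ordinary ERM on the noisy sample, and it does not need to know $\rho$.

**Theorem 4.3.** *For this learner, with probability at least $1-\delta$:*

*(a) for known weights, $\mathcal E\le\Gamma(2dn)/(1-2\rho)$;*

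*(b) for unknown weights, $\mathcal E\le\Gamma(N_*)/(1-2\rho)$.*

Appendix A.5 proves Theorems 4.2 and 4.3.

## 5 Pairwise Comparisons With Logistic Noise

In the last task the learner also chooses a temperature $\tau\in[0,\tau_{\max}]$. It predicts the score

$$g(\mathbf u,\mathbf v)=\tau\big(\log M(\mathbf u)-\log M(\mathbf v)\big)$$

and incurs the negative log likelihood $\log(1+e^{-yg})$. The analogue of (2) is

$$g(\mathbf u,\mathbf v)=\tau\int_{u_{\min}}^{u_{\max}}\frac{C(\mathbf u,t\mathbf 1)-C(\mathbf v,t\mathbf 1)}2\,\frac{dt}t.\tag{3}$$

**Theorem 5.1.** *Let $\kappa=\log(u_{\max}/u_{\min})$. For the logistic loss, with probability at least $1-\delta$:*

*(a) for known weights, $\mathcal E\le\tau_{\max}\kappa\,\Gamma(2n+2)$;*

*(b) for unknown weights, $\mathcal E\le\tau_{\max}\kappa\,\Gamma(N_*)$.*

The proof is in Appendix A.6. As in the cardinal task, the bound for known weights is independent of $d$, because (3) involves only comparisons with constant vectors.

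## 6 Discussion

Two questions remain. First, the VC dimension for unknown weights is only located between $d-1$ and $O(d\log d)$. In our proof the extra logarithm comes from the $d!$ terms of a determinant, and we do not know whether it is necessary. Second, the argument is statistical. It does not provide an efficient algorithm for minimizing the nonconvex empirical risk.

## A Deferred Proofs

### A.1 Proof of Lemma 2.1

We use the classical fact that an exponential sum $\sum_{k=1}^Ta_ke^{\lambda_kp}$ has at most $T-1$ real zeros unless it vanishes identically. To see this, collect equal exponents, divide by one exponential and differentiate. One term disappears, so Rolle's theorem and induction apply. Consequently:

> $(*)$ The zeros of $n$ nonzero exponential sums, each with at most $T$ terms, cut the line into at most $n(T-1)+1$ open intervals. On each interval all $n$ signs are constant.

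For (a) and (b), choose one parameter for each of the finitely many labelings. Multiply every $\mathbf u_i$ by $1+\eta$, with $\eta>0$ small. By homogeneity, the chosen parameters keep their labelings and have no ties. By continuity, we may then move their exponents off zero. It therefore suffices to count labelings $\boldsymbol\sigma$ of the form

$$\sigma_i=\operatorname{sgn}(p)\operatorname{sgn}\langle\mathbf h_i(p),\mathbf w\rangle\ne0,\qquad\text{where }h_{ij}(p)=u_{ij}^p-v_{ij}^p.$$

*Proof of (a).* Each $\langle\mathbf h_i(p),\mathbf w\rangle$ is an exponential sum with at most $2d$ terms. It vanishes at $p=0$, so $\operatorname{sgn}(p)$ is also constant on each interval in $(*)$. This gives at most $(2d-1)n+1$ labelings. ∎

*Proof of (b).* Let $(\mathbf w,p)$ realize $\boldsymbol\sigma$, and put $\mathbf s=\operatorname{sgn}(p)\boldsymbol\sigma$. The polyhedron

$$P=\{\mathbf x\in\mathbb R^d:\ \mathbf x\ge0,\ \ s_i\langle\mathbf h_i(p),\mathbf x\rangle\ge1\text{ for all }i\}$$

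contains a large multiple of $\mathbf w$ and contains no line. Hence it has a vertex $\mathbf x$, which is the unique solution of some $d$ of the $2n+d$ equations

$$x_j=0\quad(j\le d),\qquad\langle\mathbf h_i(p),\mathbf x\rangle=\pm1\quad(i\le n).$$

Write these $d$ equations as $A(p)\mathbf x=\mathbf b$, and let $A_j(p)$ be $A(p)$ with column $j$ replaced by $\mathbf b$. By Cramer's rule,

$$\langle\mathbf h_i(p),\mathbf x\rangle=\frac{f_i(p)}{\det A(p)},\qquad\text{where }f_i(p)=\sum_{j=1}^dh_{ij}(p)\det A_j(p).$$

Since $\mathbf x\in P$, the left side has sign $s_i$. Thus every $f_i(p)$ is nonzero, and

$$\boldsymbol\sigma=\pm\big(\operatorname{sgn}f_1(p),\dots,\operatorname{sgn}f_n(p)\big).$$

The functions $f_1,\dots,f_n$ depend only on which $d$ equations were chosen. Expanding the determinants writes each $f_i$ as a signed sum of $d\cdot d!$ products. Each product consists of constants and at most $d$ binomials $u^p-v^p$. So $f_i$ is an exponential sum with at most $T=d\cdot d!\,2^d$ terms.

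By $(*)$, one choice of equations accounts for at most $2nT$ labelings. The total is therefore at most

$$\binom{2n+d}{d}\cdot2n\cdot d\cdot d!\,2^d\le2dn(4n+2d)^d.\qquad∎$$

*Proof of (c).* If $\mathbf v_i=t_i\mathbf 1$, label $i$ records whether $M(\mathbf u_i)\ge t_i$. By monotonicity, it changes at most once as $p$ increases. ∎

### A.2 Proof of Lemma 2.2

Let $R_n$ denote empirical risk. We use four textbook facts [Shalev-Shwartz and Ben-David, 2014, Chapter 26].

- *Symmetrization:* $\mathbb E\sup_f(R(f)-R_n(f))$ is at most twice the expected Rademacher complexity of the set of loss vectors.
- *Contraction:* applying $L$-Lipschitz maps coordinatewise multiplies $\mathfrak R$ by at most $L$.
- *McDiarmid's inequality:* suppose that replacing one of $n$ independent samples changes $\Phi$ by at most $c$. Then $\Phi\le\mathbb E\Phi+c\sqrt{n\log(1/\delta)/2}$ with probability at least $1-\delta$.
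- *Massart's lemma,* used in the proofs below: a finite set $A\subseteq[-1,1]^n$ satisfies $\mathfrak R(A)\le\sqrt{2\log|A|/n}$.

Fix a predictor $f_0$. Since $R_n(\hat f)\le R_n(f_0)$,

$$R(\hat f)-R(f_0)\le\Phi:=\sup_f\big(R(f)-R_n(f)\big)+R_n(f_0)-R(f_0).$$

Symmetrization and contraction give $\mathbb E\Phi\le2B\sqrt{2\log N/n}$. McDiarmid's inequality with $c=2B/n$ then gives $\Phi\le B\,\Gamma(N)$ with probability at least $1-\delta$.

Finally, let $R(f_0)$ decrease to $\inf_fR(f)$. The events $\{R(\hat f)-R(f_0)>B\,\Gamma(N)\}$ increase, so their union also has probability at most $\delta$. ∎

### A.3 Proof of Theorem 3.1

Let $A_t$ be the set of labelings of the pairs $(\mathbf u_i,t\mathbf 1)$. By Lemma 2.1, $|A_t|\le N$, where $N=n+1$ for known weights and $N=N_*$ for unknown weights. Use (2), drop the constant term, and move the supremum inside the integral. By Massart's lemma, the prediction vectors have Rademacher complexity at most

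$$\frac12\int_{u_{\min}}^{u_{\max}}\mathfrak R(A_t)\,dt\le\frac r2\sqrt{\frac{2\log N}n}.$$

Apply Lemma 2.2 with $L=2r$ and $B=r^2$. ∎

### A.4 Proof of Lemma 4.1

Write $\lambda=\log_2d$, so that $\lambda\le d-1$.

*Proof of (a).* The ratio $2^n/n$ increases for $n\ge2$, and at $n=2(\lambda+1)$ it equals $2d^2/(\lambda+1)\ge2d$. Hence $(2d-1)n+1<2dn\le2^n$ for all $n\ge2(\lambda+1)$. By Lemma 2.1(a), no set of that size is shattered. ∎

*Proof of (b).* Let $G(n)=2dn(4n+2d)^d$ and $n_0=8(d\lambda+1)\le8(d^2-d+1)$. Since $d\ge2$, we have $2dn_0\le16d^3$ and $4n_0+2d\le32d^2$. Using $5d\le5d\lambda$ and $3\lambda<d\lambda+4$, we get

$$\log_2G(n_0)\le4+3\lambda+5d+2d\lambda<8d\lambda+8=n_0.$$

For $n\ge n_0$, the derivative of $\log G$ is at most $(d+1)/n<\log2$. So $G(n)<2^n$ for all such $n$, and Lemma 2.1(b) applies. ∎

*Proof of (c).* For unknown weights, take $d-1$ pairs with $\mathbf u_i-\mathbf v_i=\eta(\mathbf e_i-\mathbf e_d)$, where $\eta>0$ is small. The exponent $p=1$ and weights proportional to $(2+\sigma_1,\dots,2+\sigma_{d-1},2)$ realize any given $\boldsymbol\sigma$.

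For known weights we use a Gray code, as Pardeshi et al. do. Let $m=\lfloor\lambda\rfloor+1$, and list $\{\pm1\}^m$ so that each coordinate changes at most $d-1$ times. For $d=3$, the reflected Gray code does this. For $d\ge4$, cut the cyclic reflected code at a change of its fastest coordinate. Each coordinate then changes at most $2^{m-1}-1\le d-1$ times.

Choose $a>0$ and $q>1$ so that $\mathbf v=(a,aq,\dots,aq^{d-1})$ is interior to the utility box. For each $i\le m$, choose a polynomial $Q_i(z)=\sum_{j=1}^dc_{ij}z^{j-1}$ whose sign at $q^k$ is coordinate $i$ of the $k$th listed vector. This is possible by placing one root at each change. With $u_{ij}=v_j(1+\eta c_{ij}/w_j)$,

$$\sum_jw_j(u_{ij}^k-v_j^k)=\eta\,k\,a^kQ_i(q^k)+O(\eta^2).$$

For small $\eta>0$, the exponents $p=1,\dots,2^m$ therefore shatter the pairs $(\mathbf u_i,\mathbf v)$. ∎

### A.5 Proof of Theorems 4.2 and 4.3

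By Lemma 2.1, there are at most $2dn$ labelings for known weights and at most $N_*$ for unknown weights. Massart's lemma and Lemma 2.2, with $L=1/2$ and $B=1$, give Theorem 4.2.

Under i.i.d. noise, a predictor with clean risk $R$ has noisy risk $\rho+(1-2\rho)R$. Apply Theorem 4.2 to the noisy distribution and divide by $1-2\rho$ to obtain Theorem 4.3. ∎

### A.6 Proof of Theorem 5.1

Let $A_t\subseteq\{-1,0,1\}^n$ consist of the zero vector and all vectors

$$\tfrac12\big(C(\mathbf u_i,t\mathbf 1)-C(\mathbf v_i,t\mathbf 1)\big)_{i\le n}.$$

Lemma 2.1, applied to $2n$ pairs, gives $|A_t|\le N$. Here $N=2n+2$ for known weights. For unknown weights we may take $N=N_*$, since $4dn(8n+2d)^d<N_*$.

Because $A_t$ contains zero, $\max_{\mathbf a\in A_t}\langle\boldsymbol\epsilon,\mathbf a\rangle\ge0$. After moving the supremum inside the integral in (3), we may therefore replace $\tau$ by $\tau_{\max}$. The score vectors have Rademacher complexity at most

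$$\tau_{\max}\int_{u_{\min}}^{u_{\max}}\mathfrak R(A_t)\,\frac{dt}t\le\tau_{\max}\kappa\sqrt{\frac{2\log N}n}.$$

The loss is 1-Lipschitz in $g$. With $B=\tau_{\max}\kappa$ we have $|g|\le B$, so the loss lies in an interval of length $\log(1+e^B)-\log(1+e^{-B})=B$. Lemma 2.2 completes the proof. ∎

## B Comparison With the Original Bounds

This appendix is not needed for the proofs above. It checks that our bounds imply those of Pardeshi et al. [2024].

### B.1 Constants

Put $V=2(\log_2d+1)$ for known weights and $V=8(d\log_2d+1)$ for unknown weights. In the respective cases,

$$\log(2dn)\le(\log_2d+2)\log(n+1)\le V\log(n+1),$$

$$\log N_*\le(d+1)(\log_2d+3)\log(n+1)\le V\log(n+1).$$

**Noiseless comparisons.** Their bound is $16\sqrt{(V\log(n+1)+\log(8/\delta))/n}$. Ours implies it, since $\Gamma(N)\le\sqrt{10(\log N+\log(1/\delta))/n}$ by Cauchy–Schwarz.

**Leading terms of the other bounds.** With $B$ as in Table 1, their leading term for i.i.d. noise is $4B\sqrt{2V\log(n+1)/n}$. For the cardinal and logistic tasks, their leading terms are at least

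$$16B\sqrt{\frac{2\log(2n)}n}\quad\text{(known weights)},\qquad16B\sqrt{\frac{2\log2+2V\log n}n}\quad\text{(unknown weights)}.$$

For $n=1$, all these terms exceed the largest possible excess risk. For $n\ge2$, we have $\log(2n+2)\le2\log(2n)$ and $\log(n+1)\le2\log n$. In every case our leading term $2B\sqrt{2\log N/n}$ is then at most half of theirs.

**Confidence terms.** Their confidence terms are $2\sqrt{\log(1/\delta)/(2n)}$ for i.i.d. noise, and $3$ or $6$ times $\sqrt{\log(4/\delta)/(2n)}$ for the other two tasks. Ours is $2B\sqrt{\log(1/\delta)/(2n)}$, which is at most $B$ times theirs. If $\delta\ge n^{-8}$, ours is at most $4B\sqrt{\log n/n}$ and fits within the unused half of their leading term. This proves the claims in Section 1.

### B.2 Necessity of the Correction

Each example below has $d=2$ and works with either uniform or unknown weights.

**Cardinal values.** Take the range $[s,2s]$, the single action $\mathbf u=(s,2s)$, and $y$ uniform on $\{5s/4,7s/4\}$. With probability $2^{-n}$, every observation equals $7s/4$, and then $\mathcal E=s^2/16$. At $\delta=2^{-n-1}$, the printed bound is $O(s^2\sqrt{\log n/n})+O(1)$. It fails when first $n$ and then $s$ are taken large.

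**Logistic noise.** Take the range $[1,2]$, the single pair $((2,2),(1,1))$, and uniform labels. With probability $2^{-n}$, every label is $1$ and ERM selects $\tau_{\max}$. Then $\mathcal E\ge(\tau_{\max}/2-1)\log2$. At $\delta=2^{-n-1}$, the printed bound is $O(\tau_{\max}\sqrt{\log n/n})+O(1)$, which fails in the same way.

**I.i.d. noise.** Take the single pair $((1,4),(2,2))$ with clean label $1$. The class can assign either label to this pair. Let $n$ be odd and $1-2\rho=n^{-1/4}$. Exactly $(n+1)/2$ labels are flipped with probability at least

$$\frac{2\rho}{n+1}\big(1-n^{-1/2}\big)^{(n-1)/2}=e^{-O(\sqrt n)},$$

and then $\mathcal E=1$. With $\delta$ equal to half this lower bound, the printed bound is $O(n^{-1/4}\sqrt{\log n})$, which tends to zero.
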